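\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{axiom}{Axiom}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem*{definition}{Definition}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Correlated Choice in Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joint choices satisfy marginality if no agent's menu affects the choice frequencies of the others. They are separable if a latent variable accounts for all of their correlation. Marginality is known to be the weaker property, so influence can be invisible in marginal data. We show that the gap closes when two agents play an equilibrium and can be offered lotteries. For any nondegenerate distribution of finite games and any selection of correlated equilibria, marginality is equivalent to separable random utility. For any number of agents playing Nash equilibria, marginality excludes cycles of influence in almost every game. We also bound the distance to separability by a power of the largest violation of marginality. Finally, we answer a question of Chambers, Masatlioglu, and Turansick. Classical rationality and marginality do not imply separability on finite sets, but they do for expected utility over lotteries, with any number of agents.
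\end{abstract}
\maketitle

\section{Introduction}

When two people make correlated choices, there are two explanations. They may be responding to a common circumstance that the analyst does not see, or they may be responding to each other. Two farmers may plant the same crop because they share the same soil, or because each gains from doing what the other does. Telling these explanations apart is the basic problem in the study of social interactions \citep{manski}.

There is an obvious experiment: change the options of one agent and see whether the choice frequencies of the other move. If they never move, the data satisfy \emph{marginality}. If the data can be explained by a latent variable, given which each agent chooses alone, they are \emph{separable}. \citet{cmt}, henceforth CMT, show that the obvious experiment is incomplete. Data can satisfy marginality, along with the joint Block--Marschak inequalities, and still not be separable. Later work supplies the missing restrictions, which include the Bell inequalities of physics \citep{kpa}.

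This leaves open whether agents who pursue their own interests can produce such data. There are reasons to expect that they can. Marginality restricts only averages, so conformists and contrarians may cancel. Interaction also creates multiple equilibria, and the equilibrium played may depend on both menus in any way.

We study this question in a nonparametric model of influence. A latent state determines a finite game, which the agents know and the analyst does not. The analyst offers each agent a finite menu of lotteries over her alternatives, and the agents play a correlated equilibrium on these menus. Apart from two nondegeneracy conditions, the distribution of games is arbitrary. The selection of equilibria is not restricted at all.

Our first result is that, for two agents, the obvious experiment is complete. Marginality, separability, and separable random utility are equivalent (Theorem~\ref{main}). In particular, marginality implies every Block--Marschak inequality and every Bell inequality.

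Our second result explains why, and it holds for any number of agents who play Nash equilibria. Under marginality, the graph that records who influences whom is acyclic in almost every state (Theorem~\ref{acyclic}). One-way influence can cancel in a population, but feedback cannot. The reason is that negative feedback makes agents choose lotteries that they would almost never choose alone, and nothing can offset this. Once negative feedback is excluded, positive feedback has nothing to cancel against.

Our third result is quantitative. CMT caution that the size of a failure of marginality need not be a sound measure of influence. When the nondegeneracy conditions hold uniformly, we show that violations of size at most $\eps$ put the data on any fixed finite set of full-support lotteries within $O(\eps^{1/6})$ of separable random utility (Theorem~\ref{stable}).

Our last result concerns agents who jointly maximize one random preference. CMT ask whether this form of rationality, together with marginality, coincides with separable random utility. On finite sets it does not, for a simple reason (Example~\ref{finite}). For expected utility over lotteries it does, with any number of agents (Theorem~\ref{common}). Common interests matter here, as Theorem~\ref{main} fails for general games with three agents (Example~\ref{three}).

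For the design of experiments, the lesson is that lotteries can substitute for matched observations. If equilibrium play by two agents produces joint choices that no latent variable can explain, then some change in one agent's menu of lotteries shifts the other's choice frequencies. This shift can be seen without knowing who was paired with whom.

After discussing related work, we set out the model in Section~\ref{model}. Section~\ref{results} contains the two main theorems, Section~\ref{measure} treats measurement, and Section~\ref{rational} treats classical rationality. Section~\ref{conclusion} concludes, and the appendices contain the proofs.

\subsection{Related Literature}

The closest work is CMT.\footnote{Numbered references to CMT follow its arXiv version.} Their Theorem 3 obtains separable random utility from marginality, the joint Block--Marschak inequalities, and a unique random utility representation for one agent; see also \citet{li}. \citet{kapg} characterize dynamic random utility on finite domains. \citet{kpa} characterize separability by extensions to replicas of an agent, and show that products of the individual restrictions suffice exactly when one agent's model has unique representations. These papers ask which inequalities must be added to marginality. We show that none need be added for equilibrium choice over lotteries. We assume no inequalities on the data and no uniqueness. Indeed, random expected utility data can have several random utility representations \citep{lin}. The last step of our proof, which conditions on one agent's ranking and applies the theorem of \citet{falmagne}, follows the idea of CMT's Theorem 3.

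Our domain is that of \citet{gp}, and our two tests for feedback are based on their extremeness and linearity axioms. \citet{fis} axiomatize dynamic random expected utility by imposing such axioms on choice conditional on history. In our model the conditional axioms are not assumed, and they can fail even under marginality (Remark~\ref{noteu}). \citet{turansick} characterizes one-way influence on finite sets by the Block--Marschak inequalities and one-sided marginality, and also studies classical rationality under marginality. Our Example~\ref{finite} could be derived from his characterization.

The revealed preference analysis of games on product menus goes back to \citet{sprumont}, whose data come from a single game. Random games with unknown equilibrium selection are standard in econometrics \citep{tamer,ct}, and \citet{dt} test for multiple equilibria in games with independent private information. That literature mostly varies payoff shifters, whereas we vary menus.

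In physics, marginality is called no-signaling and separability is called locality \citep{bell,chsh}. The counterexample of CMT contains the box of \citet{pr}. In general causal models, suitably tuned causal loops can be hidden from all observations \citep{vc}. Theorem~\ref{acyclic} shows that loops of best responses over lotteries cannot be hidden, however the distribution of payoffs is tuned.

\section{The Model}\label{model}

\subsection{The Data}

There are $n\geq2$ agents. Agent $i$ has a finite set $Z_i$ of at least two alternatives. Let $X_i=\Delta(Z_i)$ be her set of lotteries, $X_i^\circ$ the set of lotteries with full support, and $D_i=\{d\in\R^{Z_i}:\sum_z d_z=0\}$ her set of \emph{directions}. A \emph{menu} is a nonempty finite set $A_i\subseteq X_i$, and a \emph{decision problem} is a product of menus $A=A_1\times\dots\times A_n$.

A \emph{random joint choice rule} $p$ assigns a distribution $p(\cdot|A)\in\Delta(A)$ to every decision problem. We write $p_i(\cdot|A)$ for its marginal on $A_i$. Restricting $p$ to degenerate lotteries gives the data studied by CMT.

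\begin{axiom}[Marginality]
For every $i$, the distribution of $x_{-i}$ under $p(\cdot|A)$ does not depend on $A_i$.
\end{axiom}

We measure the response of individual choice frequencies to the menus of others by
\[
\eps(p)=\sup\big\{|p_i(S|A)-p_i(S|A')| : 1\leq i\leq n,\ S\subseteq A_i=A_i'\big\}.
\]
Marginality implies $\eps(p)=0$, and the two are equivalent when $n=2$.

\begin{definition}
The rule $p$ is \emph{stochastically separable} if there are jointly distributed random choice functions $c_1,\dots,c_n$ such that, for all $A$ and $x\in A$,
\[
p(x|A)=\Prob\big(c_i(A_i)=x_i\text{ for all }i\big).
\]
It is a \emph{separable random utility} rule if each $c_i$ can be taken to maximize a random linear order on $X_i$. It is a \emph{separable random expected utility} rule if there are random vectors $w_i\in\R^{Z_i}$ such that $c_i(A_i)$ can be taken to be the almost surely unique maximizer of $w_i\cdot a$ over $a\in A_i$.
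\end{definition}

Each of these properties implies the one before it, and all imply marginality. We write $M(A_i,\succ)$ for the best element of $A_i$ under the order $\succ$.

\subsection{Random Games}

A \emph{game} is a list $U$ of payoff functions $U_i:\prod_j Z_j\to\R$. Chosen lotteries are resolved independently, so $U_i$ extends to a function of profiles $x\in\prod_jX_j$ that is affine in each coordinate. We write $U_i(x)=u_i(x)\cdot x_i$, where $u_i(x)\in\R^{Z_i}$ lists the payoffs of $i$'s alternatives against $x_{-i}$. This vector does not depend on $x_i$, and for two agents we also write $u_1(x_2)$ and $u_2(x_1)$.

A \emph{correlated equilibrium} on $A$ \citep{aumann} is a distribution $\pi\in\Delta(A)$ such that
\begin{equation}\label{obey}
\sum_{x\in A:\,x_i=a}\pi(x)\,u_i(x)\cdot(a-a')\geq0\qquad\text{for all $i$ and all }a,a'\in A_i.
\end{equation}
It is a \emph{Nash} equilibrium if it is a product distribution. It is \emph{pure} if it is a point mass on an element of $A$, which may itself be a profile of nondegenerate lotteries. Let $N_A$ be the number of pure equilibria on $A$.

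\begin{definition}
A \emph{random game} is a game-valued random variable $U$ without ties: $\Prob(u_i(x)\cdot d=0)=0$ for every agent $i$, profile $x$, and nonzero $d\in D_i$. A \emph{selection} specifies, for every $A$, a random correlated equilibrium $\pi_A$ of $U$ on $A$. Together they \emph{generate} the rule $p(x|A)=\E\,\pi_A(x)$. The selection is Nash, or pure, if every $\pi_A$ is.
\end{definition}

The selection may depend on payoff-irrelevant events and need not be consistent across decision problems. The absence of ties is our first nondegeneracy condition. The second says that a given change in one other agent's choice does not reverse an agent's entire ranking of lotteries.

\begin{definition}
Agent $i$ is \emph{regular} if, for any two profiles $x,x'$ that differ in one coordinate, almost surely no convex combination of $u_i(x)$ and $u_i(x')$ is a constant vector.
\end{definition}

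An agent is regular if one of her alternatives is strictly dominated. Both conditions also hold in the usual discrete choice specification $U_i(z)=V_i(z)+\xi_i(z_i)$, provided that $|Z_i|\geq3$ and the shock $\xi_i$ has a density conditional on $V_i$. The interaction term $V_i$ may then have any distribution.

\begin{definition}
Agent $j$ \emph{influences} agent $i$ in $U$ if there are profiles $x,x'$ that differ only in coordinate $j$, and a direction $d\in D_i$, such that $u_i(x)\cdot d>0>u_i(x')\cdot d$. The \emph{influence graph} $\Gamma$ has an edge $j\to i$ when $j$ influences $i$.
\end{definition}

\section{Marginality and Equilibrium Choice}\label{results}

We begin with the characterization for two agents.

\begin{theorem}\label{main}
Let $n=2$, and let $p$ be generated by a random game and a selection of correlated equilibria. Suppose that at least one agent is regular, or that the selection is pure. The following are equivalent:
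\begin{enumerate}
\item $p$ satisfies marginality;
\item $p$ is stochastically separable;
\item $p$ is a separable random utility rule.
\end{enumerate}
\end{theorem}

Behind this statement about the data is a statement about the underlying games.

\begin{theorem}\label{acyclic}
Let $p$ be generated by a random game and a selection. Suppose that either
\begin{enumerate}
\item[(a)] the hypotheses of Theorem~\ref{main} hold, or
\item[(b)] $n$ is arbitrary, every agent is regular, and the selection is Nash.
\end{enumerate}
If $\eps(p)=0$, then the influence graph is almost surely acyclic. Consequently, each decision problem almost surely has a unique correlated equilibrium, which is pure.
\end{theorem}

If influence is reciprocal, as in an undirected social network, the theorem says that almost surely nobody influences anybody.

To see the idea, give each of two agents a binary menu. If each agent's best response depends on the other's choice, the resulting game is either a coordination game, with two pure equilibria, or a game like matching pennies, with none.

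First add to agent 1's menu a small cloud of lotteries around the midpoint of her two options. When her partner's choice is fixed, she almost never chooses from the cloud. In matching pennies, however, equilibrium keeps her close to indifference, and she must choose from the cloud with a probability that does not vanish as the cloud shrinks. Marginality therefore excludes matching pennies.

Next shrink her menu toward one of its elements. When her partner's choice is fixed, this does not affect her. When he is free to respond, it reveals the probability that this element belongs to a pure equilibrium. Marginality therefore forces the expected number of pure equilibria to be one. Since there is always at least one, coordination games are excluded too. A geometric argument shows that mutual influence must appear in some pair of binary menus, and this gives Theorem~\ref{acyclic}.

What remains is a mixture of states in which one agent leads and the other follows. On a finite set this is not enough for separability. With lotteries, a single menu elicits the follower's entire ranking of any given finite set. Marginality on that menu allows us to treat this ranking as the latent variable, which gives Theorem~\ref{main}.

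Regularity cannot be dropped when equilibria may be mixed.

\begin{example}\label{binary}
Each agent has two alternatives, so $X_i=[0,1]$. Let $U_1=\sigma_1x_1(x_2-\tau_2)$ and $U_2=\sigma_2x_2(x_1-\tau_1)$, where the $\sigma_i$ are fair signs, the $\tau_i$ are uniform on $[0,1]$, and all four are independent. Assign a sign $h(A)$ to every $A$, and let $I_i$ be the convex hull of $A_i$. If some $\tau_i\notin I_i$, the equilibrium is almost surely unique. Otherwise, if $\sigma_1=\sigma_2=h(A)$, toss a fair coin between the two pure equilibria. In the remaining states, let each agent mix between the endpoints of $I_i$ with mean $\tau_i$.

Each agent chooses her two endpoints with equal probability, so marginality holds. For non-singleton menus, let $\chi_i=1$ denote the upper endpoint and $\chi_i=-1$ the lower. Only the coin toss contributes to the correlation, so $\E\chi_1\chi_2=h(A)|I_1||I_2|/4$. Take $m=1024$ binary menus of length $1/2$ for each agent, and let $h$ be a Hadamard matrix on the resulting problems. Then $\sum_Ah(A)\,\E\chi_1\chi_2=m^2/16$. Under stochastic separability this sum is at most $m^{3/2}=m^2/32$, because $h$ has operator norm $\sqrt m$.
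\end{example}

\section{Measuring Influence}\label{measure}

Marginal data remain informative when marginality fails. The shrinking experiment counts equilibria, however the agents select among them.

\begin{proposition}\label{count}
Let $n=2$, and let $p$ be generated by a random game and a selection. For every decision problem $A$,
\[
\E N_A=\sum_{a\in A_1}\lim_{t\downarrow0}p_1\big(a\,\big|\,((1-t)a+tA_1)\times A_2\big).
\]
\end{proposition}

For binary menus and a pure selection, $\E N_A-1$ is the probability that each agent's choice reverses the other's ranking. One agent's choice frequencies thus identify the share of pairs who influence each other on $A$.

We next show that Theorem~\ref{main} does not depend on marginality holding exactly. Let $\|\cdot\|$ be the $\ell_1$ norm and let $\osc(w)=\max_zw_z-\min_zw_z$.

\begin{definition}
A random game is \emph{$K$-regular} if almost surely $1/K\leq\osc(u_i(x))\leq K$ for all $i$ and $x$, and if $\Prob(|u_i(x)\cdot d|\leq t\|d\|)\leq Kt$ for all $i$, $x$, $t>0$, and nonzero $d\in D_i$.
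\end{definition}

\begin{theorem}\label{stable}
Let $n=2$. For every $K$ and all menus $F_i\subseteq X_i^\circ$ there is a constant $C$ with the following property. If $p$ is generated by a $K$-regular random game and a selection of correlated equilibria, then there is a separable random utility rule $p'$ such that
\[
\|p(\cdot|A)-p'(\cdot|A)\|\leq C\,\eps(p)^{1/6}
\]
for every decision problem $A\subseteq F_1\times F_2$.
\end{theorem}

In this class, a violation of a Bell or Block--Marschak inequality on $F_1\times F_2$ comes with a violation of marginality on some menus of lotteries, of polynomially related size. We have not tried to optimize the exponent.

\section{Classical Rationality}\label{rational}

In their Remark 1, CMT consider agents who jointly maximize a random linear order on $Z_1\times Z_2$. They ask whether this model and marginality together coincide with separable random utility. The answer is no. The rule in their own Example 2 turns out to be classically rational, as we now check. We use the identity behind the inequality of \citet{chsh}: for any four signs,
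\begin{equation}\label{chsh}
\chi_1\chi_2+\chi_1\chi_2'+\chi_1'\chi_2-\chi_1'\chi_2'=\pm2.
\end{equation}

\begin{example}\label{finite}
Let $Z_1=Z_2=\{1,2,3,4\}$, and offer only degenerate lotteries. Let $\sigma$ be a fair sign, and let $f$ take the values $3+\sigma$, $3-\sigma$, $\sigma$, $-\sigma$ on these four alternatives. Define
\[
U(z_1,z_2)=\begin{cases}f(z_1)-f(z_2)-2&\text{if }z_1,z_2\in\{3,4\},\\ f(z_1)+f(z_2)&\text{otherwise.}\end{cases}
\]
On every decision problem $U$ has a unique maximizer, so any linear order that refines $U$ gives the same choices. Agent 1 always maximizes $f$. So does agent 2, unless both menus lie in $\{3,4\}$, in which case he acts as if $\sigma$ had the opposite sign. Hence marginality holds. Now offer the menus $\{1,2\}$ and $\{3,4\}$, and code the choice of an odd alternative as $1$ and of an even one as $-1$. The four correlations are $1,1,1,-1$. By \eqref{chsh}, the rule is not stochastically separable.
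\end{example}

The example also shows that Theorem~\ref{main} needs lotteries. For expected utility over lotteries, the answer to the question is yes. Say that a random game has \emph{common interests} if $U_1=\dots=U_n$. Choosing a maximizer of the common payoff, with any rule for breaking ties, is then a pure selection.

\begin{theorem}\label{common}
Let $n$ be arbitrary, and let $p$ be generated by a random game with common interests and a pure selection. Then $p$ satisfies marginality if and only if it is a separable random expected utility rule.
\end{theorem}

Regularity is not needed here. The theorem also applies to a population of individuals who each choose in $n$ categories. If the menu in one category never affects the joint distribution of choices in the others, then the population behaves as if every member evaluated each category separately.

Without common interests, two agents is the limit.

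\begin{example}\label{three}
Agents 1 and 2 have three alternatives, and we write their lotteries as $(s_i,t_i)$ with $s_i,t_i\geq0$ and $s_i+t_i\leq1$. Agent 3 chooses $x_3\in[0,1]$. Let $\theta_1,\theta_2$ be uniform on $[-\frac1{10},\frac1{10}]$ and $\xi$ uniform on $[-1,1]$, all independent. Let $\sigma_i$ be the sign of $\theta_i$, and put
\[
G_i=\sigma_is_i+\big(2|\theta_i|-\tfrac1{10}\big)t_i,\qquad \Phi=\tfrac56(\sigma_1\sigma_2-2G_1G_2).
\]
Payoffs are $U_i=s_i+\theta_it_i$ for $i=1,2$, and $U_3=x_3(\Phi-\xi)$. This is a random game, and each decision problem almost surely has a unique equilibrium, which is pure. Since $\sigma_iG_i\in[-\frac1{10},1]$, we have $|\Phi|\leq1$. Given $\theta_1$ and $\theta_2$, agent 3 chooses her largest option with probability $(1+\Phi)/2$ and her smallest otherwise.

To check marginality, fix a menu of agent $i\in\{1,2\}$ and let $V(\theta)$ be the maximum of $s+\theta t$ on it. For almost every $\theta_i$, the chosen lottery has $t_i=V'(\theta_i)$, and therefore
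\[
G_i=\frac{d}{d\theta_i}\Big[\big(|\theta_i|-\tfrac1{10}\big)V(\theta_i)\Big].
\]
The bracket is Lipschitz and vanishes at $\pm\frac1{10}$, so $\E G_i=0$. Hence $\Phi$ has mean zero conditional on either one of $\theta_1,\theta_2$. Any two agents thus choose independently, with probabilities that depend only on their own menus.

Now offer agent 3 the menu $\{0,1\}$, and offer agent $i\in\{1,2\}$ the menu $\{(s_i,0),(s_i,\frac1{10})\}$, where $s_i\in\{0,\frac9{10}\}$. Let $\chi_i=1$ if agent $i$ takes her second option and $\chi_i=-1$ otherwise. For $i=1,2$ we have $\chi_i=\sigma_i$ and $\E\sigma_iG_i=s_i$. Hence $\E\chi_1\chi_2\chi_3=\frac56(1-2s_1s_2)$. The signed sum of these four correlations, taken as in \eqref{chsh}, is $\frac56\cdot3.62>2$. Multiplying \eqref{chsh} by $\chi_3$ shows that the rule is not stochastically separable.
\end{example}

\begin{remark}\label{noteu}
Remove agent 2 from Example~\ref{three} and set $\Phi=G_1$. Marginality still holds, so Theorem~\ref{main} gives a separable random utility representation. But $\E\chi_1\chi_3=s_1$ changes when agent 1's menu is translated. The linear orders in Theorem~\ref{main} therefore cannot always be taken to be expected utility preferences.
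\end{remark}

\section{Conclusion}\label{conclusion}

Marginality is weaker than separability as a restriction on arbitrary data. We have shown that the two coincide for equilibrium choices of two agents over lotteries, and that feedback cannot be hidden from marginal data in Nash play by a group of any size. The examples show what can go wrong without lotteries, without regularity, and with a third agent.

Two extensions remain open. Our agents know the game they are playing, and we have not treated private information about payoffs. We also do not know whether Theorem~\ref{acyclic} holds for correlated equilibria with three or more agents.

\appendix

\section{Preliminary Results}

Say that $U$ has \emph{no ties on $A$} if $u_i(x)\cdot(a-a')\neq0$ for all $i$, all $x\in A$, and all distinct $a,a'\in A_i$. For each $A$ this holds almost surely. Let $\Gamma_A$ be the graph with an edge $j\to i$ when $i$ strictly reverses her ranking of two elements of $A_i$ between two profiles in $A$ that differ only in coordinate $j$. It is a subgraph of $\Gamma$.

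A \emph{$k$-cube} is a decision problem made of full-support lotteries in which $k$ menus have two elements and the others have one. Whenever $p$ appears below, it is generated by a random game and a selection.

\subsection{Absence of Influence}

\begin{lemma}\label{signs}
\begin{enumerate}
\item[(i)] If $j$ does not influence $i$, then for each $d\in D_i$ the sign (positive, zero, or negative) of $u_i(x)\cdot d$ does not change as $x_j$ varies in $X_j^\circ$.
\item[(ii)] If $U$ has no ties on $A$ and $\Gamma_A$ is acyclic, then there is exactly one correlated equilibrium on $A$, and it is pure.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $x_j\mapsto u_i(x)\cdot d$ is affine and does not take both strict signs on $X_j$. If it vanishes at a point of $X_j^\circ$, it therefore vanishes everywhere.

(ii) Order the agents so that all edges point forward. Once the choices of the earlier agents are fixed, agent $i$ has one strict ranking of $A_i$, whatever the later agents do. By induction, \eqref{obey} forces each agent to choose the top of this ranking. The resulting profile is an equilibrium.
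\end{proof}

\subsection{Counting Equilibria}

\begin{lemma}\label{counting}
Fix $A$ and $i$. Suppose that for each $a\in A_i$ there is almost surely exactly one pure equilibrium $x^a$ on $\{a\}\times A_{-i}$. Suppose also that either the selection is pure, or these problems almost surely have no other correlated equilibrium. Let $A^{a,t}=((1-t)a+tA_i)\times A_{-i}$. Then
\[
\E N_A=\sum_{a\in A_i}\lim_{t\downarrow0}p_i(a|A^{a,t})\qquad\text{and}\qquad|\E N_A-1|\leq|A_i|\,\eps(p).
\]
\end{lemma}

\begin{proof}
Fix a state in which the hypotheses hold and there are no ties on $A$. Let $J_a=1$ if $a$ is the best element of $A_i$ against $x^a_{-i}$, and $J_a=0$ otherwise. Then $N_A=\sum_aJ_a$.

Identify $A^{a,t}$ with $A$ through the map $a'\mapsto(1-t)a+ta'$, which fixes $a$. Let $\pi$ be a limit point of the selected equilibria as $t\downarrow0$. In the limit, the constraints \eqref{obey} of the agents $j\neq i$ say that the marginal of $\pi$ on $A_{-i}$ is a correlated equilibrium on $\{a\}\times A_{-i}$. It is pure if the selection is pure. In either case it is the point mass on $x^a_{-i}$.

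Agent $i$'s constraints, once divided by $t$, do not involve $t$. They force $\pi$ to put all its weight on her best reply to $x^a_{-i}$. So the selected probability of $a$ converges to $J_a$, and bounded convergence gives the first formula.

For the second, fix $y\in A_{-i}$. Replacing $A_{-i}$ by $\{y\}$ changes $p_i(a|A^{a,t})$ by at most $\eps(p)$. It turns it into the probability that $a$ is best in $A_i$ against $y$, and these probabilities sum to one.
\end{proof}

\subsection{Detecting Negative Feedback}

Let $A$ be a $k$-cube with $A_i=\{a,a'\}$, and let $\bar a=(a+a')/2$. With $e_z$ denoting a unit vector, define the cloud
\[
B_\eta=\{\bar a+\eta(e_z-e_{z'}):z,z'\in Z_i,\ z\neq z'\}.
\]
We let $\eta$ tend to zero along a fixed sequence, small enough that $B_\eta\subseteq X_i^\circ\setminus A_i$. For every vector $w$,
\begin{equation}\label{cloud}
\max_{b\in B_\eta}w\cdot b=w\cdot\bar a+\eta\osc(w).
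\end{equation}
Let $\beta_\eta$ be the probability that $i$ chooses from $B_\eta$ in the selected equilibrium on $(A_i\cup B_\eta)\times A_{-i}$. This is a random variable.

\begin{lemma}\label{fatou}
$\E[\liminf_{\eta\to0}\beta_\eta]\leq\eps(p)$.
\end{lemma}

\begin{proof}
Fix $y\in A_{-i}$. Almost surely one of $a,a'$ is strictly better than $\bar a$ against $y$, and hence better than all of $B_\eta$ for small $\eta$. So $p_i(B_\eta|(A_i\cup B_\eta)\times\{y\})\to0$. It follows that $\limsup\E\beta_\eta\leq\eps(p)$, and Fatou's lemma applies.
\end{proof}

\begin{lemma}\label{pennies}
Let $n=2$ and $i=1$, and let $A=\{a,a'\}\times\{b,b'\}$ be a $2$-cube. Consider a state with no ties on $A$ and $N_A=0$. Let $\rho_0$ and $\rho_1$ be the minimum and maximum of $\osc$ on the segment from $u_1(b)$ to $u_1(b')$. For $x\in X_1$ put $g(x)=u_2(x)\cdot(b'-b)$, and let $g_0=\min\{|g(a)|,|g(a')|\}$ and $g_1=\max_{X_1}|g|$. Then, for every $\eta$,
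\[
\beta_\eta\geq\frac{\rho_0g_0}{2\rho_1g_1}.
\]
\end{lemma}

\begin{proof}
Let $d=a'-a$. Since there is no pure equilibrium, we can label $b,b'$ so that
\[
u_1(b)\cdot d>0>u_1(b')\cdot d\qquad\text{and}\qquad g(a')>0>g(a).
\]
Let $\pi$ be the selected equilibrium and $\pi_1$ its first marginal. For $x\in\{a,a'\}\cup B_\eta$ put $w_x=\pi(x,b)u_1(b)+\pi(x,b')u_1(b')$, so that $\rho_0\pi_1(x)\leq\osc(w_x)\leq\rho_1\pi_1(x)$. By \eqref{obey}, $x$ is optimal for $w_x$ in agent 1's menu. Comparing $a$ and $a'$ with the cloud and using \eqref{cloud}, we get
\[
w_a\cdot d\leq-2\eta\rho_0\pi_1(a),\qquad w_{a'}\cdot d\geq2\eta\rho_0\pi_1(a').
\]
Comparing $x\in B_\eta$ with $a$ and $a'$, we get $|w_x\cdot d|\leq2\eta\rho_1\pi_1(x)$.

Agent 2's constraints are $\sum_x\pi(x,b)g(x)\leq0\leq\sum_x\pi(x,b')g(x)$. Multiply the first sum by $u_1(b)\cdot d$ and the second by $u_1(b')\cdot d$, and add. This gives
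\[
0\geq\sum_xg(x)\,w_x\cdot d\geq2\eta\big[\rho_0g_0(1-\beta_\eta)-\rho_1g_1\beta_\eta\big].
\]
The claim follows because $\rho_0g_0\leq\rho_1g_1$.
\end{proof}

\subsection{Locating a Cycle in Binary Menus}

In a cycle of influence, the comparison on which an agent is influenced need not be the one through which she influences her successor. The next lemma makes the two coincide. Indices are taken modulo $k$.

\begin{lemma}\label{zigzag}
Let $k\geq2$ and $t\in(0,1]$. For $i=1,\dots,k$, let $y_i,y_i'\in X_i^\circ$ and $d_i\in D_i$, and put $d_i^r=d_i+rt(y_i'-y_i)$ for $r=0,\dots,k$. There are finite families $\mathcal S_i$ of two-element subsets of $X_i^\circ$, depending only on these data, with the following property. If functions $v_i:X_{i-1}^\circ\to\R^{Z_i}$ satisfy
\begin{equation}\label{flip}
v_i(y_{i-1})\cdot d_i^r>0>v_i(y_{i-1}')\cdot d_i^r\qquad\text{for all $i$ and $r$,}
\end{equation}
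then there are $\{a_i,a_i'\}\in\mathcal S_i$ such that
\begin{equation}\label{closed}
\big[v_i(a_{i-1})\cdot(a_i-a_i')\big]\big[v_i(a_{i-1}')\cdot(a_i-a_i')\big]\leq0\qquad\text{for all }i.
\end{equation}
If the data are rational, so are the lotteries in $\mathcal S_i$. With the other data fixed, $|\mathcal S_i|=O(1/t)$.
\end{lemma}

\begin{proof}
Fix $i$ and $r\neq r'$. Then $y_i'-y_i=f+f'$, where
\[
f=\frac{d_i^r}{(r-r')t},\qquad f'=-\frac{d_i^{r'}}{(r-r')t}.
\]
Go from $y_i$ to $y_i'$ in $2L$ steps, alternating between $f/L$ and $f'/L$. This path stays within $\|f\|/L$ of the segment from $y_i$ to $y_i'$, which is a compact subset of $X_i^\circ$. So some $L=O(1/t)$ keeps it in $X_i^\circ$. Let $\mathcal S_i$ consist of the pairs of distinct consecutive points on these paths, over all $r\neq r'$.

Call $(r,s)$ \emph{good at $i$} if there is $\{a,a'\}\in\mathcal S_{i-1}$ such that $a-a'$ is a multiple of $d_{i-1}^r$ and $[v_i(a)\cdot d_i^s][v_i(a')\cdot d_i^s]\leq0$. By \eqref{flip}, the function $a\mapsto v_i(a)\cdot d_i^s$ goes from positive to negative along each path from $y_{i-1}$ to $y_{i-1}'$. So for any $r\neq r'$, one of $(r,s)$ and $(r',s)$ is good at $i$. For each $s$, therefore, at most one $r$ fails.

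Choose $r_1,\dots,r_k$ independently and uniformly from $\{0,\dots,k\}$. The probability that some $(r_{i-1},r_i)$ is not good at $i$ is at most $k/(k+1)<1$. Fix a choice for which all are good, and let $\{a_{i-1},a_{i-1}'\}$ be a witness at $i$. Since $a_i-a_i'$ is a multiple of $d_i^{r_i}$, \eqref{closed} follows.
\end{proof}

\subsection{One-Way Influence}

We use two published results. By \citet{falmagne}, a single-agent random choice rule $\rho$ on a finite set $F$ is generated by a distribution over linear orders if and only if there are numbers $q(x,S)\geq0$ with $\rho(x|A)=\sum_{A\subseteq S\subseteq F}q(x,S)$ for all $x\in A\subseteq F$. By \citet{hoffman}, for every matrix $T$ there is a constant $C$ such that, whenever the set $\{\lambda'\geq0:T\lambda'=b\}$ is nonempty, every $\lambda\geq0$ is within distance $C\|T\lambda-b\|$ of it.

\begin{lemma}\label{oneway}
Let $n=2$. For all menus $F_1,F_2$ there are a constant $C$ and menus $F_i^+$ with $F_i\subseteq F_i^+\subseteq\operatorname{conv}F_i$ such that the following holds for every random game and selection. If $\delta$ is the probability that $\Gamma_{F_1^+\times F_2^+}$ has both edges, then some separable random utility rule $p'$ satisfies
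\[
\|p(\cdot|A)-p'(\cdot|A)\|\leq C(\eps(p)+\delta)
\]
for every decision problem $A\subseteq F_1\times F_2$.
\end{lemma}

\begin{proof}
\emph{Eliciting rankings.} Let $\mathcal R$ be the set of linear orders on $F_2$ that are induced by some vector in $\R^{Z_2}$. If $R\in\mathcal R$ lists $F_2$ as $y^1,\dots,y^m$ from worst to best, put $b_R=\sum_ll\,y^l/\sum_ll$. If $v$ induces $R$, the rearrangement inequality gives $v\cdot b_R>v\cdot b_{R'}$ for all $R'\neq R$. So the $b_R$ are distinct, and a best reply in $F_2^*=\{b_R:R\in\mathcal R\}$ reveals agent 2's ranking of $F_2$. Define $F_1^*$ in the same way. Put $F_i^+=F_i\cup F_i^*$ and $F^+=F_1^+\times F_2^+$.

Discard the null event of ties on $F^+$. Let $\Omega_1$ be the event that $\Gamma_{F^+}$ has no edge $2\to1$, and $\Omega_2$ the event that $2\to1$ is its only edge. The remaining event has probability $\delta$. On $\Omega_i$, agent $i$ has a single ranking of $F_i^+$. In any decision problem inside $F^+$ she maximizes it, and the other agent chooses his best reply.

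\emph{The states in which agent 1 leads.} On $\Omega_1$, let $\succ$ be agent 1's ranking of $F_1$, and let $R_x\in\mathcal R$ be agent 2's ranking of $F_2$ against $x\in F_1$. Let $\lambda$ be the distribution of $(\succ,(R_x)_{x\in F_1})$ restricted to $\Omega_1$. It is a measure of mass $\Prob(\Omega_1)$ on a finite set that depends only on $F_1$ and $F_2$. For a menu $A_1\subseteq F_1$, put
\[
m_R(A_1;\lambda)=\lambda\{R_{M(A_1,\succ)}=R\}.
\]
This is the contribution of $\Omega_1$ to $p_2(b_R|A_1\times F_2^*)$. The contribution of $\Omega_2$ does not depend on $A_1$, and the remainder lies in $[0,\delta]$. Hence
\[
|m_R(A_1;\lambda)-m_R(F_1;\lambda)|\leq\eps(p)+\delta.
\]

Consider the linear equations $m_R(A_1;\lambda')=m_R(F_1;\lambda')$ for all $R$ and $A_1$, together with the requirement that $\lambda'$ have mass $\Prob(\Omega_1)$. They have a nonnegative solution: put all the mass on one point at which $R_x$ does not depend on $x$. By Hoffman's bound they have a solution $\lambda'\geq0$ with $\|\lambda-\lambda'\|\leq C_1(\eps(p)+\delta)$, where $C_1$ depends only on $F_1$ and $F_2$.

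Write $m_R=m_R(F_1;\lambda')$. When $m_R>0$, define
\[
\rho_R(x|A_1)=\lambda'\{M(A_1,\succ)=x,\ R_x=R\}/m_R.
\]
The equations say that these numbers sum to one over $x\in A_1$. They have the form required by Falmagne's theorem, with
\[
q(x,S)=\lambda'\big\{\{x'\in F_1:x\succeq x'\}=S,\ R_x=R\big\}/m_R.
\]
So $\rho_R$ is generated by a distribution $\nu_R$ over linear orders on $F_1$. Give the pair $(\succ,R)$ weight $m_R\nu_R(\succ)$. These weights sum to $\Prob(\Omega_1)$. The weight of the pairs that choose $(x,y)$ from $A_1\times A_2$ is
\[
\sum_{R:\,M(A_2,R)=y}m_R\,\rho_R(x|A_1)=\lambda'\{M(A_1,\succ)=x,\ M(A_2,R_x)=y\},
\]
where orders with $m_R=0$ contribute nothing to either side. With $\lambda$ in place of $\lambda'$, the right side is the contribution of $\Omega_1$ to $p(x,y|A)$. So we have reproduced that contribution up to an $\ell_1$ error of $\|\lambda-\lambda'\|$.

\emph{The other states.} Exchange the roles of the agents and of $\Omega_1,\Omega_2$ to treat $\Omega_2$ in the same way. Put the remaining mass $\delta$ on any pair of orders, and extend every order from $F_i$ to $X_i$.
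\end{proof}

\section{Omitted Proofs}

\subsection{Theorem \ref{main}}

\begin{proof}
The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are immediate. Assume (1). By Theorem~\ref{acyclic}, which is proved next, $\Gamma$ almost surely has at most one edge. So Lemma~\ref{oneway} applies with $\eps(p)=\delta=0$, and $p$ has an exact separable random utility representation on every finite $F_1\times F_2$.

The linear orders on $X_i$ form a closed subset $\mathcal L_i$ of $\{0,1\}^{X_i\times X_i}$. The Radon probability measures on $\mathcal L_1\times\mathcal L_2$ are therefore weak$^*$ compact. The set of order pairs that choose $x$ from $A$ is both open and closed. Hence the measures that represent $p$ on $F_1\times F_2$ form a nonempty closed set. These sets shrink as $F_1$ and $F_2$ grow, so they have the finite intersection property. Any measure in their intersection represents $p$.
\end{proof}

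\subsection{Theorem \ref{acyclic}}

\begin{proof}
Let $2\leq k\leq n$, and suppose that $\Gamma$ almost surely has no directed cycle of length less than $k$. This is vacuous for $k=2$. We show that it almost surely has no cycle of length $k$. Acyclicity then follows by induction, and uniqueness follows from Lemma~\ref{signs}(ii). We work only in states with no shorter cycle. In such a state, a cycle of length $k$ has no further edge among its members, since that edge would create a shorter cycle.

Let $A$ be a $k$-cube on which there are no ties, and let $I$ be the set of agents with two options. If $\Gamma_A$ is acyclic, then $N_A=1$. Otherwise $\Gamma_A$ is a cycle through all of $I$, and each member's best reply is a bijective function of her predecessor's choice. The composition of these bijections around the cycle has zero or two fixed points. Thus
\begin{equation}\label{dichotomy}
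N_A=1\text{ if $\Gamma_A$ is acyclic,}\qquad N_A\in\{0,2\}\text{ otherwise.}
\end{equation}

\emph{Step 1: $\Prob(N_A=0)=0$ for every $k$-cube $A$.} This is immediate if the selection is pure. Otherwise, let $i\in I$ be regular. By Lemma~\ref{fatou}, it suffices to show that $\liminf\beta_\eta>0$ almost surely on the event $N_A=0$. In case (a) this follows from Lemma~\ref{pennies}, because regularity gives $\rho_0>0$ and the absence of ties gives $g_0>0$.

In case (b), fix a state with $N_A=0$ and no ties on $A$, in which the regularity condition holds for all pairs of profiles in $A$ that differ in one coordinate. Suppose that $\beta_\eta\to0$ along a subsequence. Along a further subsequence, the selected mixed strategies converge to a Nash equilibrium on $A$. If agent $i$ did not mix in this limit, then neither would her successor, and so on around the cycle. This would contradict $N_A=0$. So for some $\eta$ she uses both $a$ and $a'$.

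Let $\bar x$ be the profile of mean lotteries in the equilibrium selected at this $\eta$. Both $a$ and $a'$ are best replies to $\bar x$ in $A_i\cup B_\eta$, so \eqref{cloud} gives $\osc(u_i(\bar x))=0$. The only member of $I$ who influences $i$ is her predecessor $j$. By Lemma~\ref{signs}(i), the vector $u_i$ remains constant when we move the coordinates of the members of $I\setminus\{j\}$ to elements of their menus in $A$. It is then a convex combination of $u_i(x)$ and $u_i(x')$ for two profiles $x,x'\in A$ that differ only in coordinate $j$. This contradicts regularity.

\emph{Step 2: $\Prob(N_A=1)=1$ for every $k$-cube $A$.} Fix $i\in I$. For $a\in A_i$, only $k-1$ agents have a choice in $\{a\}\times A_{-i}$, so the graph of this problem is acyclic. Lemmas~\ref{signs}(ii) and \ref{counting} give $\E N_A=1$. By Step 1, $N_A=1$ almost surely.

\emph{Step 3: there is no cycle of length $k$.} There are countably many cubes with rational lotteries. Outside one null set, each of them has no ties and exactly one pure equilibrium. In case (b), we may also assume that the regularity condition holds for all rational pairs of profiles that differ in one coordinate. Fix such a state, and suppose that $\Gamma$ contains the cycle $1\to2\to\dots\to k\to1$.

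We first find rational full-support lotteries for the agents outside the cycle at which all $k$ influences are present. There is nothing to do if $k=n$, and this covers case (a). In case (b), consider the edge $i-1\to i$. By continuity, it is witnessed by rational full-support profiles $x,x'$. As linear functionals on $D_i$, the vectors $u_i(x)$ and $u_i(x')$ are nonzero and are not positive multiples of each other. By regularity they are not negative multiples either. So they are linearly independent, and one of their $2\times2$ minors in a basis of $D_i$ is nonzero.

Hold the first $k$ coordinates of $x$ and $x'$ fixed. This minor is then a nonzero polynomial in affine coordinates for the lotteries of the outsiders. The product of these $k$ polynomials is nonzero at some rational full-support point, and we fix the outsiders there. Two independent functionals have opposite strict signs in some direction, so all $k$ influences are present.

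Let $v_i(a)$ be agent $i$'s payoff vector when agent $i-1$ chooses $a\in X_{i-1}^\circ$ and the other members of the cycle choose fixed full-support lotteries. By Lemma~\ref{signs}(i), the sign of $v_i(a)\cdot d$ does not depend on which full-support lotteries these are. There are rational $y_i,y_i'\in X_i^\circ$ and $d_i\in D_i$ with $v_i(y_{i-1})\cdot d_i>0>v_i(y_{i-1}')\cdot d_i$ for all $i$. So \eqref{flip} holds for a small rational $t$.

Lemma~\ref{zigzag} now gives a rational $k$-cube $A$ that satisfies \eqref{closed}. The inequalities are strict because there are no ties on $A$. Hence $\Gamma_A$ contains a cycle, and \eqref{dichotomy} contradicts $N_A=1$.
\end{proof}

\subsection{Proposition \ref{count}}

\begin{proof}
Only agent 2 has a choice in $\{a\}\times A_2$. So Lemma~\ref{signs}(ii) gives the hypothesis of Lemma~\ref{counting}.
\end{proof}

\subsection{Theorem \ref{stable}}

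\begin{proof}
Write $\eps=\eps(p)\leq1$. The letter $C$ denotes constants that depend only on $K$, $F_1$, and $F_2$. We use the bound $|w\cdot d|\leq\osc(w)\|d\|/2$ for $d\in D_i$.

Let $A=\{a,a'\}\times\{b,b'\}$ be any $2$-cube. In Lemma~\ref{pennies} we have $\rho_0\geq1/K$, $\rho_1\leq K$, and $g_1\leq K\|b-b'\|/2$. So $\beta_\eta\geq g_0/(K^3\|b-b'\|)$ almost surely on the event $N_A=0$. For $s>0$, the probability that $g_0\leq s\|b-b'\|$ is at most $2Ks$. Lemma~\ref{fatou} and Markov's inequality give
\[
\Prob(N_A=0)\leq2Ks+K^3\eps/s.
\]
Optimizing over $s$ gives $\Prob(N_A=0)\leq C\sqrt\eps$. By Lemma~\ref{counting}, $\Prob(N_A=2)-\Prob(N_A=0)\leq2\eps$. By \eqref{dichotomy}, uniformly over $2$-cubes,
\begin{equation}\label{square}
\Prob(\Gamma_A\text{ has both edges})\leq C\sqrt\eps.
\end{equation}

Take the menus $F_i^+\subseteq X_i^\circ$ from Lemma~\ref{oneway}. The event that defines $\delta$ is a finite union of events of the form
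\begin{equation}\label{event}
u_1(y_2)\cdot d_1>0>u_1(y_2')\cdot d_1,\qquad u_2(y_1)\cdot d_2>0>u_2(y_1')\cdot d_2,
\end{equation}
where $y_i,y_i'\in F_i^+$ and $d_i$ is a difference of distinct elements of $F_i^+$. Fix one such event and $t\in(0,1]$, and apply Lemma~\ref{zigzag} with $k=2$ and $v_i=u_i$.

Except with probability $Ct$, the four numbers in \eqref{event} exceed $2Kt$ in absolute value. Replacing $d_i$ by $d_i^r$ changes each of them by at most $2Kt$, so \eqref{event} then implies \eqref{flip}. Apart from the null event of ties, it follows that one of the cubes formed from $\mathcal S_1$ and $\mathcal S_2$ has both edges. There are at most $C/t^2$ such cubes, and they do not depend on the state. By \eqref{square},
\[
\delta\leq Ct+C\sqrt\eps/t^2.
\]
Take $t=\eps^{1/6}$, or let $t\to0$ if $\eps=0$, and apply Lemma~\ref{oneway}.
\end{proof}

\subsection{Theorem \ref{common}}

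\begin{proof}
Only the sufficiency of marginality needs proof. Since the selection is pure, $N_A\geq1$. Lemma~\ref{counting} and induction on the number of non-singleton menus show that $N_A=1$ almost surely for every $A$. So $p(x|A)$ is the probability that $x$ is a pure equilibrium on $A$.

Fix finite sets $T_j\subseteq D_j\setminus\{0\}$, and define
\[
\varphi(x)=\Prob\big(u_j(x)\cdot d>0\text{ for all $j$ and all }d\in T_j\big).
\]
It suffices to show that $\varphi$ is constant. To see this, fix a profile $x^0$ and put $w_j=u_j(x^0)$. Given $x\in A$, take $T_j=\{x_j-a:a\in A_j\setminus\{x_j\}\}$. Then $p(x|A)=\varphi(x)=\varphi(x^0)$, which is the probability that every $x_j$ is the best element of $A_j$ for $w_j$.

Since there are no ties, $\varphi$ is continuous by bounded convergence. It is therefore enough to fix $i$ and a full-support $x_{-i}$, and to show that $\varphi(a,x_{-i})=\varphi(a',x_{-i})$ for all $a,a'\in X_i^\circ$. Let $w$ be agent $i$'s payoff vector against $x_{-i}$. For $j\neq i$ and $d\in T_j$, define the random set
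\[
S_{j,d}=\{b\in X_i^\circ:u_j(b,x_{-i})\cdot d>0\},
\]
and let $S$ be the intersection of these sets within $X_i^\circ$. Then
\begin{equation}\label{phi}
\varphi(a,x_{-i})=\Prob\big(a\in S,\ w\cdot d>0\text{ for all }d\in T_i\big).
\end{equation}
Choose $t>0$ so small that $x_j-td\in X_j^\circ$ for all $j\neq i$ and $d\in T_j$.

\emph{Step 1: $S$ is a difference of two lower sets of $w$.} Fixing all agents other than $i$ and $j$ at their coordinates of $x_{-i}$ gives a two-agent random game to which Theorem~\ref{acyclic}(a) applies. In that game, almost surely at least one of the two agents does not influence the other.

If $i$ does not influence $j$, then $S_{j,d}$ is empty or all of $X_i^\circ$, by Lemma~\ref{signs}(i). If $j$ does not influence $i$, let $w'$ be $i$'s payoff vector when $x_j$ is replaced by $x_j-td$. By the same lemma, $w'$ and $w$ have the same sign on every direction, so $w'$ is a positive multiple of $w$ plus a constant vector. Common interests give
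\[
t\,u_j(b,x_{-i})\cdot d=(w-w')\cdot b.
\]
In both cases $S_{j,d}=\{b\in X_i^\circ:\alpha+\gamma\,w\cdot b>0\}$ for some random numbers $\alpha$ and $\gamma$.

Let $H$ be the intersection within $X_i^\circ$ of those $S_{j,d}$ with $\gamma\leq0$, and let $H'=H\setminus S$. Both are lower sets of $w$: if one of them contains $b$, it contains every $b'\in X_i^\circ$ with $w\cdot b'\leq w\cdot b$. Moreover, $\one_S=\one_H-\one_{H'}$.

\emph{Step 2: $H$ and $H'$ have the same distribution, apart from trivial sets.} Offer each $j\neq i$ the menu $\{x_j\}\cup\{x_j-td:d\in T_j\}$, and offer $i$ any menu $A_i\subseteq X_i^\circ$. Almost surely, the others choose $x_{-i}$ exactly when the best element of $A_i$ for $w$ lies in $S$. By marginality, the probability of this event is a number $\kappa$ that does not depend on $A_i$. Since $H$ and $H'$ are lower sets,
\[
\Prob(A_i\subseteq H)-\Prob(A_i\subseteq H')=\kappa.
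\]

Let $Q$ be a countable dense subset of $X_i^\circ$ that contains $a$ and $a'$. Choose it to be closed under adding rational multiples of elements of $T_i$, whenever the result stays in $X_i^\circ$. Let $\mu$ and $\mu'$ be the distributions of $H\cap Q$ and $H'\cap Q$. Add an atom of size $\kappa$ at $\emptyset$ to $\mu$, and an atom of size $\kappa$ at $Q$ to $\mu'$. The resulting measures agree on $\{W\subseteq Q:W\supseteq B\}$ for every finite $B\subseteq Q$, including the empty set. These events form a $\pi$-system that generates the product $\sigma$-algebra, so the measures are equal. Thus $\mu=\mu'$ away from $\{\emptyset,Q\}$.

\emph{Step 3: a nontrivial lower set reveals the signs of $w$.} Let $\mathcal W$ be the measurable family of sets $W\subseteq Q$ such that, for every $d\in T_i$, there are $b\in W$ and $b'\in Q\setminus W$ with $b'-b$ a positive multiple of $d$.

Suppose that $W\notin\{\emptyset,Q\}$ is a lower set of $w$ in $Q$. We claim that $W\in\mathcal W$ if and only if $w\cdot d>0$ for all $d\in T_i$. Necessity follows from the definition of a lower set. For sufficiency, note that $W$ is separated from $Q\setminus W$ by a hyperplane $\{b:w\cdot b=c\}$ that meets $X_i^\circ$. Take $b\in Q$ just below an interior point of this hyperplane, and add a small positive rational multiple of $d$ to cross it.

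Put $\psi(W)=\one\{W\in\mathcal W\}\big(\one_W(a)-\one_W(a')\big)$. This function vanishes at $\emptyset$ and $Q$. By \eqref{phi}, Step 1, and the claim,
\[
\varphi(a,x_{-i})-\varphi(a',x_{-i})=\int\psi\,d\mu-\int\psi\,d\mu'.
\]
The right side is zero by Step 2.
\end{proof}

\end{document}
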